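\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Pairs of Projections and the Convergence of\\ Vector Diffusion Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Singer and Wu that the matrix underlying {\em vector diffusion maps}, computed from a random point cloud by local PCA and alignment, converges to the connection-Laplacian. A classical identity for two orthogonal projections expresses the alignment in closed form. It shows that, near each data point, the matrix acts as the scalar graph Laplacian of one explicit function. We recover the original error bound and the almost sure limits, for non-uniform sampling and for every normalization $0\le\alpha\le1$. The proof uses Taylor's formula and Bernstein's inequality. It involves no curvature identity and needs no smoothness of the kernel.
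\end{abstract}

\section{Introduction}

Many methods of data analysis replace a point cloud by a weighted graph and study an averaging operator on it. For points sampled from a manifold, the operators behind Laplacian eigenmaps \cite{BN} and diffusion maps \cite{CL} approximate the Laplace-Beltrami operator. In the vector diffusion maps (VDM) of Singer and Wu \cite{SW}, an edge also carries an orthogonal matrix $O_{ij}$, obtained by estimating two tangent planes and aligning their bases. The main theorem of their paper, \cite[Theorem 5.1]{SW}, says that the resulting operator approximates the connection-Laplacian $\nabla^2$, and gives the rate.\footnote{Theorem numbers in \cite{SW} refer to the arXiv version of February 2011.}

The original proof compares $O_{ij}$ with parallel transport. It expands the individual PCA eigenvectors in fractional powers of the bandwidth, expands parallel transport by Jacobi fields, and uses the Gauss and Weingarten equations to show that the second order discrepancy is symmetric. It then expands an integral operator on vector fields, computing curvature terms that cancel in the end. The sequel \cite{SW2}, on spectral convergence, builds on the same analysis of the estimated frames.

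We avoid these expansions. Let $P_x$ be the orthogonal projection onto the tangent plane at $x$, let $X$ be a vector field, and consider the $\RR^p$-valued function
\begin{equation}\label{f}
f_x(y)=X(y)-X(x)+\tfrac12(P_y-P_x)^2X(x).
\end{equation}
Linear algebra shows that the increment of $X$ computed by VDM along the edge $(i,j)$ is $f_{x_i}(x_j)$, written in the estimated basis at $x_i$, up to a small error. The product rule shows that the tangential part of $\Delta f_x(x)$ is $\nabla^2X(x)$. The theorem thus reduces to the convergence of the scalar graph Laplacian and a bound on the PCA subspaces. We prove both, working in a chart where the kernel is exactly radial.

The ingredients have earlier sources. The operator $(I-(P-Q)^2)^{-1/2}$ for a pair of projections goes back to Sz.-Nagy and Kato \cite[Chapter I]{Kato}. Harland \cite{Harland} approximates parallel transport by a calculus of projections, and polar factors serve as discrete transports in \cite{PTU,Zhang}. Closest to our reduction are the papers of L\^e \cite{Le} and of Almeida Gomez and Duque Franco \cite{AD}, which apply a scalar kernel to the ambient coordinates of a field and then project. They note that the limit differs from the connection-Laplacian by a term of order zero, and our identity (\ref{jet}) is a form of this known relation. Their operators omit the alignment step. The point here is that alignment supplies exactly the missing term, namely the last term of (\ref{f}), and that the same formula controls the effect of the PCA errors. For local PCA we keep the observation of \cite{SW} that the normal rows of the covariance matrix fluctuate less than the tangential ones, and combine it with the residual argument of Davis and Kahan \cite{DK}. The chart comes from the square root proof of the Morse lemma \cite{Palais}.

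Section \ref{sec:data} recalls the construction. Section \ref{sec:conv} states the result and compares it with the formulation in \cite{SW}, and Section \ref{sec:summary} discusses its scope. Appendix \ref{app:geo} lists the elementary geometric facts that we use. The whole proof is in Appendix \ref{app:proof}.

\section{Data sampled from a closed manifold}\label{sec:data}

Let $\MM\subset\RR^p$ be a smooth closed $d$-dimensional submanifold with the induced metric. Tangent vectors are regarded as vectors in $\RR^p$. The points $x_1,\ldots,x_n$, $n\ge2$, are drawn independently from a positive density $\rho\in C^2(\MM)$. The kernel $K:[0,\infty)\to[0,\infty)$ is bounded and measurable and vanishes on $[1,\infty)$. We put $m_l=\int_{\RR^d}\|u\|^lK(\|u\|)\,\ud u$ and assume $m_0>0$. These hypotheses are implied by the standing assumptions of \cite[Appendix B]{SW}, where $\rho\in C^3(\MM)$ and $K\in C^2([0,1])$. As there, $d$ is known, and the two steps below may use different kernels. In place of the scale parameters $\epsilon$ and $\epsilon_{\rm PCA}$ we mostly use the radii
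\[
r=\sqrt{\epsilon},\qquad h=\sqrt{\epsilon_{\rm PCA}}.
\]

\medskip\noindent{\bf Local PCA.}
Let $O_i$ be a $p\times d$ matrix whose columns are orthonormal eigenvectors for the $d$ largest eigenvalues of
\[
\Xi_i=\sum_{j\ne i}K\big(\|x_j-x_i\|/h\big)(x_j-x_i)(x_j-x_i)^T .
\]
The projection $\hat P_i=O_iO_i^T$ estimates $P_{x_i}$. A vector field $X$ is represented by the vectors $\bar X_i=O_i^TX(x_i)\in\RR^d$.

\medskip\noindent{\bf Alignment.}
For a $d\times d$ matrix $G$, let $\pol(G)$ be an orthogonal matrix nearest to $G$ in the Hilbert-Schmidt norm. If $G$ is invertible, with singular value decomposition $U\Sigma V^T$, then $\pol(G)=UV^T=(GG^T)^{-1/2}G$ \cite{FH}. Set
\[
O_{ij}=\pol(O_i^TO_j).
\]
The same operation selects a basis of the true tangent plane. If the columns of $\Theta_i$ are any orthonormal basis of $T_{x_i}\MM$, then the columns of $Q_i=\Theta_i\pol(O_i^T\Theta_i)^T$ are the orthonormal basis nearest to $O_i$. In \cite{SW} the columns of $O_i$ and $Q_i$ are called $u_l(x_i)$ and $e_l(x_i)$.

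\medskip\noindent{\bf Normalization.}
Let $w_{ij}=K(\|x_i-x_j\|/r)$ for $i\neq j$, let $w_{ii}=0$, and let $\deg(i)=\sum_jw_{ij}$. Fix $0\le\alpha\le1$. Scaling the rows of the matrix $w_{ij}/(\deg(i)\deg(j))^{\alpha}$ to have sum one gives
\[
a_{ij}=\frac{w_{ij}\deg(j)^{-\alpha}}{\sum_kw_{ik}\deg(k)^{-\alpha}} .
\]
Terms with zero weight are omitted, and $a_{ij}=0$ for all $j$ if $i$ is isolated. The operator studied in \cite{SW} is
\begin{equation}\label{Ln}
L_nX(i)=\frac1{r^2}\sum_ja_{ij}\big(O_{ij}\bar X_j-\bar X_i\big).
\end{equation}

\section{Convergence to the connection-Laplacian}\label{sec:conv}

Write $q=\rho^{1-\alpha}$. For a function $f$, the averages $r^{-2}\sum_ja_{ij}(f(x_j)-f(x_i))$ are known to approximate a multiple of $\Delta f+2q^{-1}\ud f(\grad q)$. See \cite{CL,Singer,HAL}, and \cite{CG,CW,GNT} for later work on rates and on rough kernels. The corresponding operator on vector fields is
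\begin{equation}\label{L}
\LL X=\frac{m_2}{2dm_0}\Big(\nabla^2X+\frac2q\,\nabla_{\grad q}X\Big).
\end{equation}
For $\alpha=1$, or for uniform sampling, $q$ is constant and only the connection-Laplacian remains.

\begin{thm}\label{main}
Let $X\in C^3(T\MM)$. There are constants $c,C>0$, depending only on $\MM$, $\rho$, $X$ and the kernels, with the following property. Suppose that $r>0$, $0<h\le c$, $s\ge1$ and $s+\log n\le c\,nh^d$, and set
\[
\delta=h^2+h\sqrt{\frac{s+\log n}{nh^d}} .
\]
Then for each $i$, with probability at least $1-Ce^{-s}$,
\begin{equation}\label{bound}
\big\|L_nX(i)-O_i^T\LL X(x_i)\big\|\le C\Big(r+\sqrt{\frac{s}{nr^{d+2}}}+\frac\delta r+\frac{\delta^2}{r^2}\Big),
\end{equation}
and the same bound holds with $Q_i^T\LL X(x_i)$ in place of $O_i^T\LL X(x_i)$.
\end{thm}

Particular choices of the scales give \cite[Theorem 5.1]{SW}. Let $E_i$ be the larger of the two errors bounded in Theorem \ref{main}. Constants may now also depend on those implicit in $\asymp$.

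\begin{cor}[Singer and Wu]\label{cor}
{\rm(i)} Let $\epsilon_{\rm PCA}\asymp n^{-2/(d+2)}$ and let $n$ be large. For every $\epsilon>0$, every $1\le s\le cn^{2/(d+2)}$ and each $i$, with probability at least $1-Ce^{-s}$,
\begin{equation}\label{SWbound}
E_i\le Cs\Big(\epsilon^{1/2}+\epsilon^{-1}n^{-\frac3{d+2}}+n^{-1/2}\epsilon^{-(d/4+1/2)}\Big).
\end{equation}
{\rm(ii)} Let $\epsilon\asymp n^{-2/(d+4)}$. Almost surely, as $n\to\infty$,
\[
\max_{i\le n}E_i=
\begin{cases}
O\big(n^{-\frac1{d+4}}\sqrt{\log n}\big)&\text{if }\epsilon_{\rm PCA}\asymp n^{-2/(d+2)},\\[3pt]
O\big((n^{-\frac1{d+4}}+n^{\frac1{d+4}-\frac3{2d+2}})\sqrt{\log n}\big)&\text{if }\epsilon_{\rm PCA}\asymp n^{-2/(d+1)}.
\end{cases}
\]
In both cases $\max_iE_i\to0$ almost surely.
\end{cor}

Three points in the wording of \cite[Theorem 5.1]{SW} need comment. First, the scales are specified there with $O(\cdot)$. This has to mean $\asymp$, since a ball that is too small contains no other data point.

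Second, the meaning of ``with high probability'' is left implicit there. The proof fixes $x_i$ and reads the error from an exponential tail bound, so the constant depends on the confidence level. This is (\ref{SWbound}) with $s$ fixed, and no logarithm is lost. The choice $s=3\log n$ covers all $i$ simultaneously with probability at least $1-Cn^{-2}$.

Third, the drift is printed there as $d\,q^{-1}\int_{S^{d-1}}\nabla_\theta X\,\nabla_\theta q\,\ud\theta$, which equals the drift in (\ref{L}) when $\ud\theta$ has total mass $2$. For the usual surface measure the factor $d$ should be $2d/|S^{d-1}|$. The latter is the value obtained at the end of the proof of \cite[Theorem B.4]{SW}.

\section{Summary and Discussion}\label{sec:summary}

The proof is short for three reasons. Alignment is a function of the squared difference of two projections, so a PCA error $\delta$ changes an edge of length $r$ only by $O(r\delta+\delta^2)$. Only the PCA subspace enters this formula, so the gaps between the $d$ leading eigenvalues play no role. Finally, the function $f_x$ vanishes at $x$, so the second order corrections to the volume and to the degrees fall into the error term and need not be computed.

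The argument includes the randomness of the degrees under non-uniform sampling, whereas the probabilistic step of \cite{SW} is written out for uniform sampling. We do not treat the separate results of that paper on manifolds with boundary and on the heat kernel (Theorems 5.2 and 5.3), or the spectral convergence proved in \cite{SW2}.

\appendix

\section{Background from Differential Geometry}\label{app:geo}

We use the following definitions and textbook facts \cite{Petersen}. The projection $P_x$ onto $T_x\MM$ is a smooth function of $x$. Along a curve in $\MM$, let a prime denote the ordinary derivative of a vector or a matrix. The covariant derivative of $X$ along the curve is $PX'$. If $\gamma_1,\ldots,\gamma_d$ are geodesics starting at $x$ with orthonormal velocities, then
\begin{equation}\label{laplacians}
\Delta f(x)=\sum_{k=1}^d(f\circ\gamma_k)''(0),\qquad
\nabla^2X(x)=\sum_{k=1}^dP_x\big(P_{\gamma_k}(X\circ\gamma_k)'\big)'(0).
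\end{equation}
On vector-valued functions, $\Delta$, $\ud$ and $\Hess$ act coordinatewise.

The acceleration of a geodesic is normal to $\MM$, so
\begin{equation}\label{exp}
\exp_xv=x+v+\tfrac12\Pi(v,v)+O(\|v\|^3),
\end{equation}
where $\Pi$ is bilinear with values orthogonal to $T_x\MM$. In the coordinates $v$, the volume element is $(1+O(\|v\|^2))\,\ud v$. Since $\MM$ is compact and embedded, these estimates are uniform in $x$, and every $y\in\MM$ close to $x$ in $\RR^p$ equals $\exp_xv$ for some $v$ with $\|v\|\le2\|y-x\|$. Consequently $C^1$ functions on $\MM$ are Lipschitz for the Euclidean distance, a Euclidean ball of radius $r$ about $x$ meets $\MM$ in volume $O(r^d)$, and
\begin{equation}\label{normal}
(I-P_x)(y-x)=O(\|y-x\|^2).
\end{equation}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{app:proof}

For matrices, $\|\cdot\|$ is the operator norm. The constants $c$, $C$ and those in $O(\cdot)$ may change from line to line. They never depend on $n,r,h,s,\delta,\alpha$ or on the points involved.

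The proof has three parts. The first says that local PCA finds the tangent planes to within $O(\delta)$.

\begin{thm}\label{pca}
Under the hypotheses of Theorem \ref{main}, with probability at least $1-Ce^{-s}$,
\[
\max_j\|\hat P_j-P_{x_j}\|\le C\delta .
\]
\end{thm}

The second is deterministic. It relates both the alignment and the connection-Laplacian to the function $f_x$ defined in (\ref{f}).

\begin{thm}\label{align}
Let $r,\delta>0$. If $\|x_i-x_j\|<r$ and $\|\hat P_k-P_{x_k}\|\le\delta$ for $k=i,j$, then
\begin{equation}\label{edge}
O_{ij}\bar X_j-\bar X_i=O_i^Tf_{x_i}(x_j)+O(r^3+r\delta+\delta^2).
\end{equation}
Moreover, for $x\in\MM$ and $v\in T_x\MM$,
\begin{equation}\label{jet}
P_x\,\ud f_x(v)=\nabla_vX,\qquad P_x\,\Delta f_x(x)=\nabla^2X(x).
\end{equation}
\end{thm}

The third is the convergence of the scalar graph Laplacian. It uses only that $f_x(x)=0$ and that the functions $f_x$ are uniformly bounded in $C^3$. Put
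\[
\ell(x)=\frac{m_2}{2dm_0}\Big(\Delta f_x+\frac2q\,\ud f_x(\grad q)\Big)(x).
\]

\begin{thm}\label{scalar}
For $r>0$, $s\ge1$ and each $i$, with probability at least $1-Ce^{-s}$,
\[
\frac1{r^2}\sum_ja_{ij}f_{x_i}(x_j)=\ell(x_i)+O\Big(r+\sqrt{\frac s{nr^{d+2}}}\Big).
\]
\end{thm}

We first deduce the results of Section \ref{sec:conv}.

\begin{proof}[Proof of Theorem \ref{main}]
Work on the events of Theorems \ref{pca} and \ref{scalar}, and let $\mathcal E$ be the sum in parentheses in (\ref{bound}). Substituting (\ref{edge}) into (\ref{Ln}) gives
\[
L_nX(i)=O_i^T\ell(x_i)+O(\mathcal E).
\]
We have $O_i^T=O_i^T\hat P_i=O_i^TP_{x_i}+O(\delta)$, and $P_{x_i}\ell(x_i)=\LL X(x_i)$ by (\ref{jet}). For small $c$ we have $\delta\le1$, and hence $\delta\le r+\delta/r\le\mathcal E$. This proves (\ref{bound}). By Lemma \ref{polar} below,
\[
Q_i^T=O_i^T\big(I-(\hat P_i-P_{x_i})^2\big)^{-1/2}P_{x_i}=O_i^TP_{x_i}+O(\delta^2),
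\]
which gives the statement for $Q_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Here $nh^d\asymp h^{-2}\asymp n^{2/(d+2)}$, so Theorem \ref{main} applies and $\delta^2\le Cs\,n^{-4/(d+2)}\log n$. In particular $\delta^2/r^2\le Cs\,\epsilon^{-1}n^{-3/(d+2)}$. With $r_*=n^{-1/(d+4)}$ we also get $\delta/r\le C\sqrt s\,r_*^2/r$, and
\[
r_*^2/r=r(r_*/r)^2\le r+r(r_*/r)^{(d+4)/2}=r+(nr^{d+2})^{-1/2}.
\]
Thus (\ref{bound}) implies (\ref{SWbound}).

(ii) Take $s=3\log n$. By a union bound and the Borel-Cantelli lemma, almost surely the conclusion of Theorem \ref{main} holds for all large $n$ and all $i\le n$. The first two terms in (\ref{bound}) are $O(r_*\sqrt{\log n})$. For the first choice of $\epsilon_{\rm PCA}$ we have $\delta=O(r_*^2)$. For the second, $nh^d\asymp h^{-1}$ and $\delta=O(n^{-3/(2d+2)}\sqrt{\log n})$. In both cases $\delta/r\to0$, and the stated rates follow.
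\end{proof}

\subsection{Preliminary Lemmas}

We begin with the identity for a pair of projections \cite{Kato}, written in terms of bases.

\begin{lem}\label{polar}
Let $A$ and $B$ be $p\times d$ matrices with orthonormal columns, and let $R=(AA^T-BB^T)^2$. If $\|R\|<1$, then
\[
\pol(A^TB)=A^T(I-R)^{-1/2}B .
\]
\end{lem}

\begin{proof}
Let $G=A^TB$. Multiplying out gives $(I-R)A=A\,GG^T$. Hence $GG^T=A^T(I-R)A$ is positive definite. Also, $A$ carries each eigenvector of $GG^T$ to an eigenvector of $I-R$ with the same eigenvalue, so $(I-R)^{-1/2}A=A(GG^T)^{-1/2}$. Transpose this and multiply on the right by $B$.
\end{proof}

For a function $g$ on $\MM$ with scalar, vector or matrix values, define
\[
\II_{x,r}(g)=\frac1{r^d}\int_\MM K\Big(\frac{\|y-x\|}r\Big)g(y)\,\ud V(y),\qquad
S_{j,r}(g)=\frac1{(n-1)r^d}\sum_{k\ne j}K\Big(\frac{\|x_k-x_j\|}r\Big)g(x_k).
\]
Given $x_j$, the mean of $S_{j,r}(g)$ is $\II_{x_j,r}(g\rho)$. The next lemma computes the three means that we need.

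\begin{lem}\label{moments}
There is $r_0>0$ such that for $x\in\MM$, $r\le r_0$ and $\omega\in\{\rho,q\}$,
\begin{align}
\II_{x,r}(\omega)&=m_0\,\omega(x)+O(r^2),\label{mom0}\\
\II_{x,r}(f_xq)&=r^2m_0\,q(x)\ell(x)+O(r^3),\label{mom1}\\
\II_{x,r}\big((\cdot-x)(\cdot-x)^T\rho\big)&=r^2\frac{m_2}d\,\rho(x)P_x+O(r^4).\label{mom2}
\end{align}
\end{lem}

\begin{proof}
By (\ref{exp}), the smooth function $F(v)=\|\exp_xv-x\|^2$ equals $\|v\|^2+O(\|v\|^4)$. Taylor's formula gives
\[
F(v)=v^TH(v)v,\qquad H(v)=\int_0^1(1-t)D^2F(tv)\,\ud t=I+O(\|v\|^2).
\]
The map $\psi(v)=H(v)^{1/2}v$ is smooth near $0$, with $\|\psi(v)\|^2=F(v)$ and $\psi(v)=v+O(\|v\|^3)$, and hence $D\psi(v)=I+O(\|v\|^2)$. By the inverse function theorem and compactness, there is $r_0$ independent of $x$ such that $\phi=\exp_x\circ\,\psi^{-1}$ maps the ball $\|z\|<r_0$ in $T_x\MM$ diffeomorphically onto $\{y\in\MM:\|y-x\|<r_0\}$. In this chart,
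\[
\|\phi(z)-x\|=\|z\|,\qquad \phi(z)=\exp_x\big(z+O(\|z\|^3)\big),\qquad \ud V=(1+O(\|z\|^2))\,\ud z .
\]
The substitution $y=\phi(ru)$ therefore gives
\[
\II_{x,r}(g\omega)=\int_{\|u\|<1}K(\|u\|)\,g(\phi(ru))\,\big[\omega(x)+r\,\ud\omega(u)+O(r^2)\big]\,\ud u .
\]
Terms that are odd in $u$ integrate to zero, and $\int K(\|u\|)uu^T\ud u=(m_2/d)P_x$. Taking $g=1$ gives (\ref{mom0}). For (\ref{mom1}) and (\ref{mom2}), insert respectively
\begin{align*}
f_x(\phi(ru))&=r\,\ud f_x(u)+\tfrac12r^2\Hess f_x(u,u)+O(r^3),\\
(\phi(ru)-x)(\phi(ru)-x)^T&=r^2uu^T+\tfrac12r^3\big(u\,\Pi(u,u)^T+\Pi(u,u)\,u^T\big)+O(r^4).\qedhere
\end{align*}
\end{proof}

The last lemma is the usual concentration bound for kernel sums; compare \cite[Section 3.2]{CG}.

\begin{lem}\label{conc}
Let $r\le r_0$, and let $g$ be a function, possibly depending on $x_j$, with $\|g(y)\|\le b$ for $\|y-x_j\|<r$. Then for $0\le\eta\le1$,
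\[
\Pr\big\{\|S_{j,r}(g)-\II_{x_j,r}(g\rho)\|>b\eta\big\}\le C\exp(-c\,nr^d\eta^2).
\]
\end{lem}

\begin{proof}
Bernstein's inequality \cite[Chapter 2]{BLM} states that independent centered real variables with $|Y_k|\le B$ and $\sum\EE Y_k^2\le V$ satisfy
\[
\Pr\Big\{\Big|\sum Y_k\Big|>t\Big\}\le2\exp\Big(-\frac{t^2}{2V+2Bt/3}\Big).
\]
Condition on $x_j$ and apply this to each entry of the centered sum defining $S_{j,r}(g)$. Before centering, a summand is nonzero with probability $O(r^d)$. We may therefore take $B=Cb$, $V=Cnr^db^2$ and $t=c\,nr^db\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{pca}}

Fix $j$, and write $P=P_{x_j}$ and $Z(y)=h^{-2}(y-x_j)(y-x_j)^T$. The matrix $\Xi=S_{j,h}(Z)$ is a positive multiple of $\Xi_j$. For $\|y-x_j\|<h$ we have $\|Z\|\le1$ and, by (\ref{normal}), $\|(I-P)Z\|\le Ch$. Apply Lemma \ref{conc} at radius $h$ to these two functions, with $\eta=C_1\sqrt{(s+\log n)/(nh^d)}$ and $C_1$ a large constant. Choosing $c$ small in Theorem \ref{main} makes $h$ and $\eta$ as small as we wish. By (\ref{mom2}), with probability at least $1-Ce^{-s}/n$,
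\[
\Xi=\frac{m_2}d\rho(x_j)P+O(h^2+\eta),\qquad (I-P)\Xi=O(h^2+h\eta)=O(\delta).
\]
Write $\Xi O_j=O_j\Lambda$, where $\Lambda$ is the diagonal matrix of the $d$ largest eigenvalues. The first estimate and the min-max principle give $\|\Lambda^{-1}\|\le C$. The second then gives
\[
(I-P)O_j=(I-P)\Xi\,O_j\Lambda^{-1}=O(\delta).
\]
Finally $\|\hat P_j-P\|_{HS}^2=2d-2\Tr(P\hat P_j)=2\|(I-P)O_j\|_{HS}^2$. A union bound over $j$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{align}}

Write $x=x_i$ and $y=x_j$. We may assume that $r+\delta$ is small, since otherwise (\ref{edge}) only asserts that a bounded quantity is $O(1)$. We have $\hat P_j-\hat P_i=P_y-P_x+O(\delta)$ and $P_y-P_x=O(r)$. Lemma \ref{polar} and the expansion $(I-R)^{-1/2}=I+\frac12R+O(\|R\|^2)$ give
\begin{align*}
O_{ij}\bar X_j&=O_i^T\big(I-(\hat P_j-\hat P_i)^2\big)^{-1/2}\hat P_jX(y)\\
&=O_i^T\hat P_jX(y)+\tfrac12O_i^T(P_y-P_x)^2\hat P_jX(y)+O(r^4+r\delta+\delta^2).
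\end{align*}
Now $\hat P_jX(y)=X(y)-\nu$, where $\nu=(P_y-\hat P_j)X(y)=O(\delta)$. In the second term we may thus replace $\hat P_jX(y)$ by $X(x)$, at a cost of $O(r^2(r+\delta))$. In the first term we may replace it by $X(y)$, because $\hat P_j\nu=0$ and so
\[
O_i^T\nu=O_i^T(\hat P_i-\hat P_j)\nu=O((r+\delta)\delta).
\]
Subtracting $\bar X_i=O_i^TX(x)$ proves (\ref{edge}).

For (\ref{jet}), differentiate along a geodesic starting at $x$. At $x$ we have $f_x'=X'$, which gives the first identity, and $f_x''=X''+(P')^2X$. Differentiating $P^2=P$ and $X=PX$ gives $PP'P=0$ and $X'=P'X+PX'$. Hence, at $x$,
\[
P(PX')'=PX''+PP'X'=PX''+P(P')^2X=Pf_x''.
\]
Summing over the geodesics in (\ref{laplacians}) gives the second identity. \qed

\subsection{Proof of Theorem \ref{scalar}}

Let $N=(n-1)r^d$. We may assume that $r\le r_1$ and $N\ge C_0s$, for a small constant $r_1$ and a large constant $C_0$. Indeed, $f_x(y)=O(\|y-x\|)$, so the difference to be estimated is always $O(1/r+1)$. This is within the claimed bound if either assumption fails.

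Let $g=f_{x_i}-r^2\ell(x_i)$. Then $g=O(r)$ within distance $r$ of $x_i$, and $\II_{x_i,r}(gq)=O(r^3)$ by (\ref{mom0}) and (\ref{mom1}). By Lemma \ref{conc}, with probability at least $1-Ce^{-s}$,
\begin{equation}\label{oracle}
S_{i,r}(\rho^{-\alpha}g)=O\big(r^3+r\sqrt{s/N}\big).
\end{equation}

It remains to pass from the true density to the scaled degrees $\hat\rho_j=\deg(j)/N=S_{j,r}(1)$. A union bound over $j$ would cost a logarithm, so we average over the neighbors instead. Put
\[
\xi_j=c_1\sqrt N\,\min\big\{1,\,|\hat\rho_j-\II_{x_j,r}(\rho)|\big\}.
\]
For a small constant $c_1$, Lemma \ref{conc} gives $\Pr\{\xi_j>t\}\le Ce^{-3t^2}$ for all $t\ge0$, and so $\EE e^{2\xi_j^2}\le C$. Let $J=\{j:\|x_j-x_i\|<r\}$, which contains $i$. Given $x_i$, the count $|J|-1$ is binomial with mean $O(N)$, so $\EE|J|^2\le CN^2$. Exchanging $x_i$ and $x_j$ in the $j$th term and using the Cauchy-Schwarz inequality, we get
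\[
\EE\sum_{j\in J}e^{\xi_j^2}=\EE\big[\,|J|\,e^{\xi_i^2}\big]\le CN .
\]
By Markov's inequality, with probability at least $1-Ce^{-s}$,
\begin{equation}\label{good}
\sum_{j\in J}e^{\xi_j^2-s}\le N .
\end{equation}

Assume (\ref{oracle}) and (\ref{good}). For $j\in J$ we have $\xi_j^2/N\le(s+\log N)/N$, which is as small as we wish if $C_0$ is large. The truncation in $\xi_j$ is then inactive, and (\ref{mom0}) gives $\hat\rho_j=m_0\rho(x_j)+O(r^2+\xi_j/\sqrt N)$ with a small error. Hence
\[
c\le\hat\rho_j\le C,\qquad \hat\rho_j^{-\alpha}=(m_0\rho(x_j))^{-\alpha}+O\big(r^2+\xi_j/\sqrt N\big)\qquad(j\in J).
\]
Since $s\ge1$, every $\xi\ge0$ satisfies $\xi\le\sqrt s+e^{\xi^2-s}$. Thus (\ref{good}) also gives
\[
\frac1N\sum_jw_{ij}\xi_j\le\sqrt s\,\hat\rho_i+\sup K\le C\sqrt s .
\]
Now consider
\[
\sum_ja_{ij}f_{x_i}(x_j)-r^2\ell(x_i)=\frac{N^{-1}\sum_jw_{ij}\,\hat\rho_j^{-\alpha}g(x_j)}{N^{-1}\sum_jw_{ij}\,\hat\rho_j^{-\alpha}} .
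\]
The denominator is at least $c\hat\rho_i$, which is bounded below. By the two preceding displays, the numerator is
\[
m_0^{-\alpha}S_{i,r}(\rho^{-\alpha}g)+O\big(r^3+r\sqrt{s/N}\big).
\]
Apply (\ref{oracle}) and divide by $r^2$. \qed

\end{document}
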